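\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\e}{\mathrm{e}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{againmain}{Theorem \ref{thm:mn}}
\newtheorem*{againrel}{Theorem \ref{thm:relative}}

\title{On the number of matroids: a short proof of the upper bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $m_n$ be the number of matroids on $n$ labelled elements. Bansal, Pendavingh and van der Pol proved that $\log\log m_n\le n-\frac32\log n+\frac12\log\frac2\pi+1+o(1)$, which exceeds the known lower bound by only $1+o(1)$. Their proof compresses each matroid by an algorithm, whose analysis uses the spectrum of the Johnson graph.

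We give a short proof that needs no encoding and no eigenvalues. It chooses one extremal family of matroids and applies the Cauchy--Schwarz inequality to the sets on which its members disagree. One further paragraph gives the theorem of Pendavingh and van der Pol that $\log m_n$ is asymptotic to the logarithm of the number of sparse paving matroids.
\end{abstract}

\maketitle

\section{Introduction}

Matroids go back to Whitney \cite{Whitney}, who isolated the properties that linearly independent sets of vectors share with forests in a graph. A \emph{matroid} consists of a finite ground set $E$ and a nonempty family $\II$ of \emph{independent} subsets of $E$, such that
\begin{enumerate}
\item subsets of independent sets are independent, and
\item whenever $I,J\in\II$ and $|I|<|J|$, some element of $J\setminus I$ extends $I$ to an independent set.
\end{enumerate}
The maximal independent sets, or \emph{bases}, determine the matroid, and they have a common size, its \emph{rank}.

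We are interested in the number $m_n$ of matroids on $[n]=\{1,\dots,n\}$. All along, $\log$ is the binary logarithm and
$$N:=\binom{n}{\lfloor n/2\rfloor}.$$
Listing the bases shows that $m_n\le (n+1)2^N$. Piff \cite{Piff} improved this to $\log m_n=O(2^n(\log n)/n)$. Lower bounds come from \emph{sparse paving} matroids: those in which, with $r$ the rank, all sets of size less than $r$ are independent and all sets of size more than $r$ contain a basis. If $s_n$ counts these matroids on $[n]$, then Knuth's argument \cite{Knuth}, applied to the codes of Graham and Sloane \cite{GS}, gives
\begin{equation}\label{eq:lower}
\log m_n\ge\log s_n\ge N/n.
\end{equation}

Bansal, Pendavingh and van der Pol \cite{BPP} showed that \eqref{eq:lower} is sharp up to a factor $2+o(1)$. They also found a much easier entropy argument \cite{BPPentropy}, but it loses a factor of order $\log n$. Pendavingh and van der Pol later refined the method of \cite{BPP} to compare $m_n$ with $s_n$ directly \cite{PP15}, and to study typical matroids \cite{PP18}. All the proofs of the bound with factor $2+o(1)$ that we know of use the encoding algorithm of \cite{BPP}.

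\subsection{Our results}

We give a new proof of the main theorem of \cite{BPP}.

\begin{theorem}\label{thm:mn}
We have $\log m_n\le(2+o(1))N/n$, and hence
$$\log\log m_n\le n-\frac32\log n+\frac12\log\frac2\pi+1+o(1).$$
\end{theorem}

Apart from the basic properties of rank and closure, the proof quotes only Stirling's formula and the Chernoff--Hoeffding bound. With little extra work it also yields the main theorem of \cite{PP15}.

\begin{theorem}\label{thm:relative}
$\log m_n=(1+o(1))\log s_n$.
\end{theorem}

\subsection{Our techniques}

Suppose that a family of matroids of rank $r$ is given, and let $A$ consist of the $r$-sets that are bases in some of its members but not in all. The family has at most $2^{|A|}$ members. So it is enough to find a family that is not much smaller than the set of all matroids and has $|A|\le(2+o(1))N/n$. We do this in two steps.

\subsubsection{Fixing the ranks of small and large sets}
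Very few sets have size far from $n/2$, so we can afford to fix all their ranks. Once this is done, the rank $r$ is close to $n/2$ unless $A$ is empty. Moreover, if a set $X\in A$ is not a basis, then there are only $\exp(O(n^{3/5}\log n))$ possibilities for the bases that differ from $X$ by one exchange.

\subsubsection{Choosing an extremal family}
Among the families in which these ranks are fixed, we take one that maximizes its size divided by $(L+|A|)^L$, for a suitable $L$. No set in $A$ can then have many neighbors in $A$, since otherwise some subfamily would do better. Double counting now shows that $A$ is small.

\subsubsection{Relation to earlier work}
The proof in \cite{BPP} runs the Kleitman--Winston algorithm \cite{KW} on the non-bases of a matroid. It bounds the output in phases by means of an eigenvalue inequality, shows that the run can be reconstructed, and supplements it with a collection of flats. The two steps above replace all of this. We do keep the central observation of \cite{BPP}, that the bases near a non-basis have a very simple structure. We use it in the circuit--cocircuit form given in \cite{PP15}.

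The idea of branching at a vertex of large degree is that of Kleitman and Winston (see the survey \cite{Samotij}), and Lemma \ref{lem:extremal} may be read as a static form of it. Non-algorithmic proofs of container theorems appear in \cite{BDTT,CS}, and passing to a subfamily of maximum weighted size is familiar from arguments with spread families, as in \cite{ALWZ}. Lemma \ref{lem:count} is a standard double count, of the kind used in \cite{KW}. Ignoring sets far from the middle layer is routine when counting in the Boolean lattice. What we have not seen before is its use to limit the local structure of a matroid, and the resulting proof by a single extremal choice.

\section{Preliminaries}

Throughout, $E=[n]$, the number $n$ is sufficiently large, and asymptotic notation refers to $n\to\infty$.

\subsection{Matroids}
Our terminology follows Oxley \cite{Oxley}. Let $\MM_n$ be the set of matroids on $E$. We write $r_M$ and $\cl_M$ for the rank function and the closure operator of $M$, and we abbreviate $(X\setminus\{x\})\cup\{y\}$ to $X-x+y$. In a matroid of rank $r$, an $r$-set that is dependent is called a \emph{non-basis}. A \emph{circuit} is a minimal dependent set. If $x$ lies in a circuit contained in $X$, then $\cl_M(X\setminus\{x\})=\cl_M(X)$.

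\subsection{Bounds on binomial coefficients}
By Stirling's formula,
\begin{equation}\label{eq:stirling}
N=(1+o(1))\sqrt{\frac2\pi}\,\frac{2^n}{\sqrt n}.
\end{equation}
The Chernoff--Hoeffding bound \cite{Hoeffding} states that for every $k>0$,
\begin{equation}\label{eq:tail}
\sum_{i:\,|i-n/2|>k}\binom ni\le 2^{n+1}\e^{-2k^2/n}.
\end{equation}

\subsection{The Johnson graph}
The vertices of the \emph{Johnson graph} $J(n,r)$ are the $r$-subsets of $E$. The \emph{neighbors} of $X$ are the sets $X-x+y$ with $x\in X$ and $y\in E\setminus X$.

\begin{lemma}\label{lem:count}
Let $r\ge1$, and let $A$ be a nonempty collection of $r$-sets, each of which has at most $\Delta$ neighbors in $A$. Then $r^2|A|\le (r+\Delta)N$.
\end{lemma}

\begin{proof}
For each $(r-1)$-set $Y$, let $a_Y$ be the number of members of $A$ that contain $Y$, so that $\sum_Y a_Y=r|A|$. For $X\in A$, the sum $\sum_{Y\subset X}a_Y$ counts $X$ itself $r$ times and each of its neighbors in $A$ once. There are at most $N$ sets $Y$, so by the Cauchy--Schwarz inequality
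\[
\frac{(r|A|)^2}{N}\le\sum_Y a_Y^2=\sum_{X\in A}\sum_{Y\subset X}a_Y\le|A|(r+\Delta).\qedhere
\]
\end{proof}

\section{Coherent families of matroids}

Put $k:=n^{3/5}$, and call a subset of $E$ \emph{central} if its size is within $k$ of $n/2$.

\begin{definition}
A nonempty family $\FF\subseteq\MM_n$ is \emph{coherent} if each non-central set has the same rank in all members of $\FF$.
\end{definition}

Since $E$ is not central, the members of a coherent family $\FF$ have a common rank $r$. Let $A(\FF)$ be the collection of $r$-sets that are a basis of some member of $\FF$ and a non-basis of another. Distinct members differ on some set in $A(\FF)$, so
\begin{equation}\label{eq:trivial}
|\FF|\le2^{|A(\FF)|}.
\end{equation}

If $X$ is a non-basis of $M$, then the \emph{pattern} of $M$ at $X$ is the set of neighbors of $X$ that are bases of $M$.

\begin{lemma}\label{lem:pattern}
Let $\FF$ be coherent, and let $X\in A(\FF)$ be a non-basis of $M\in\FF$. The pattern of $M$ at $X$ is either empty or equal to
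$$\{X-x+y\mid x\in C,\ y\in D\}$$
for some $C\subseteq X$ and $D\subseteq E\setminus X$ with $|C|,|D|\ge n/2-k$. In particular, at most $Q:=1+(n+1)^{2k}$ patterns occur at $X$ in $\FF$.
\end{lemma}

\begin{proof}
If $r_M(X)\le r-2$, the pattern is empty. So suppose that $r_M(X)=r-1$. Let $C\subseteq X$ be a circuit of $M$, and put $H:=\cl_M(X)$ and $D:=E\setminus H$. If $x\in X\setminus C$, then $X-x+y$ contains $C$ and is not a basis. If $x\in C$, then $X\setminus\{x\}$ has closure $H$ and rank $r-1$, so $X-x+y$ is a basis exactly when $y\in D$.

Some $M'\in\FF$ has $X$ as a basis. As $C\subseteq X\subseteq H$, we have
$$r_{M'}(C)=|C|>r_M(C)\qquad\text{and}\qquad r_{M'}(H)=r>r_M(H).$$
By coherence, $C$ and $H$ are central, and so $|C|,|D|\ge n/2-k$.

Finally, given $X$, the pair $(C,D)$ is determined by the set $E\setminus(C\cup D)$. This set has at most $2k$ elements, so there are at most $(n+1)^{2k}$ choices for it.
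\end{proof}

\section{An upper bound on the number of matroids}

\subsection{An extremal family}
Put $L:=N/n^{7/6}$.

\begin{lemma}\label{lem:extremal}
There is a coherent family $\FF$ such that, with $A:=A(\FF)$,
\begin{enumerate}
\item[(i)] $\log m_n\le\log|\FF|+o(N/n)$, and
\item[(ii)] each $X\in A$ has at most $\Delta:=n^{2/3}(1+|A|/L)$ neighbors in $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a coherent family $\GG$, put $u(\GG):=L+|A(\GG)|$. Since $|A(\GG)|\le N$, we have
\begin{equation}\label{eq:u}
L\le u(\GG)\le n^2L/2.
\end{equation}
Choose a coherent family $\FF$ that maximizes $|\FF|/u(\FF)^L$.

(i) Let $t$ be the number of non-central sets. Sorting the matroids by the ranks of these sets partitions $\MM_n$ into at most $(n+1)^t$ coherent families. By \eqref{eq:u} and the choice of $\FF$, each of them has at most $n^{2L}|\FF|$ members. Hence
$$\log m_n\le\log|\FF|+2L\log n+t\log(n+1).$$
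The second term is $o(N/n)$ by the definition of $L$. So is the third, by \eqref{eq:stirling} and because \eqref{eq:tail} gives $t\le2^{n+1}\exp(-2n^{1/5})$.

(ii) Write $u:=u(\FF)$ and $p:=L/u$, so that $2/n^2\le p\le1$ by \eqref{eq:u}. Suppose that the members of a nonempty subfamily $\GG\subseteq\FF$ agree, for each of $j$ given sets in $A$, on whether that set is a basis. Then $\GG$ is coherent and $u(\GG)\le u-j$, so the choice of $\FF$ gives
\begin{equation}\label{eq:shrink}
|\GG|\le(1-j/u)^L\,|\FF|\le\e^{-jp}\,|\FF|.
\end{equation}

Now let $X\in A$ have $d$ neighbors in $A$. The members of $\FF$ in which $X$ is a basis form a subfamily to which \eqref{eq:shrink} applies with $j=1$. Sort the other members by their pattern at $X$. By Lemma \ref{lem:pattern} this gives at most $Q$ subfamilies, and \eqref{eq:shrink} applies to each of them with $j=d$. Summing over all these subfamilies, we get
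$$1\le\e^{-p}+Q\,\e^{-dp}.$$
Since $1-\e^{-p}\ge p/2\ge n^{-2}$, it follows that $dp\le\ln(n^2Q)$. Now $\ln(n^2Q)=O(n^{3/5}\ln n)$ is at most $n^{2/3}$ for large $n$, and therefore $d\le n^{2/3}/p=\Delta$.
\end{proof}

\subsection{Counting}

\begin{againmain}
We have $\log m_n\le(2+o(1))N/n$, and hence
$$\log\log m_n\le n-\frac32\log n+\frac12\log\frac2\pi+1+o(1).$$
\end{againmain}

\begin{proof}
Take $\FF$ and $A$ from Lemma \ref{lem:extremal}, and let $r$ be the rank of the members of $\FF$. Suppose that $A$ is nonempty. The rank of a set in $A$ varies within $\FF$, so such a set is central, and $r=(\frac12+o(1))n$. Lemma \ref{lem:count} and Lemma \ref{lem:extremal}(ii) give
$$r^2|A|\le(r+\Delta)N=(r+n^{2/3})N+n^{11/6}|A|,$$
so that $|A|\le(r+n^{2/3})N/(r^2-n^{11/6})$. Thus, whether or not $A$ is empty,
\begin{equation}\label{eq:A}
|A|\le(2+o(1))\frac Nn.
\end{equation}
By Lemma \ref{lem:extremal}(i) and \eqref{eq:trivial}, we have $\log m_n\le|A|+o(N/n)\le(2+o(1))N/n$. The second bound follows on taking logarithms and using \eqref{eq:stirling}.
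\end{proof}

\section{A comparison with the number of sparse paving matroids}

The proof of Theorem \ref{thm:mn} is now complete. For Theorem \ref{thm:relative} we also need \eqref{eq:lower} and the classical fact behind it \cite{PW,Knuth}: if $0<r<n$, then every \emph{stable} set of $J(n,r)$, that is, every set of pairwise non-adjacent vertices, is the set of non-bases of a sparse paving matroid of rank $r$. The idea of recording a maximal stable set of non-bases is taken from \cite{PP15}.

\begin{againrel}
$\log m_n=(1+o(1))\log s_n$.
\end{againrel}

\begin{proof}
Let $\FF$, $A$, $\Delta$ and $r$ be as above. By Lemma \ref{lem:extremal}(i) and \eqref{eq:lower}, it suffices to show that $|\FF|\le s_n$. We may assume that $A$ is nonempty, so that $0<r<n$. For each $M\in\FF$, choose a maximal stable subset $T(M)$ of the set of non-bases of $M$ that lie in $A$. There are at most $s_n$ stable sets in $J(n,r)$, so we only need to show that $M\mapsto T(M)$ is injective.

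Suppose that $T(M)=T(M')=T$ with $M\ne M'$. By symmetry, we may assume that some $Y\in A$ is a non-basis of $M$ and a basis of $M'$. Then $Y\notin T$, so by maximality $Y=X-x+y$ is a neighbor of some $X\in T$. The set $X$ is a non-basis of both matroids. Let $(C,D)$ and $(C',D')$ describe the patterns of $M$ and $M'$ at $X$ as in Lemma \ref{lem:pattern}, with $C=D=\emptyset$ if the first pattern is empty. Then $x\in C'$ and $y\in D'$, while $x\notin C$ or $y\notin D$. If $x\notin C$, then all the sets $X-x+z$ with $z\in D'$ are bases of $M'$ and not of $M$. If $y\notin D$, the same holds for the sets $X-z+y$ with $z\in C'$. In both cases $X$ has at least $n/2-k$ neighbors in $A$. This contradicts Lemma \ref{lem:extremal}(ii), because $\Delta=O(n^{5/6})$ by \eqref{eq:A}.
\end{proof}

\section{Further directions}

\subsection{The error term}
Theorems \ref{thm:mn} and \ref{thm:relative} are proved here exactly as they are stated in \cite{BPP} and \cite{PP15}, but the rate of convergence is slower. Our parameters, which we did not optimize, make the $o(1)$ terms $O(n^{-1/6}\log n)$, while the encoding algorithm gives $O((\log n)^2/n)$. The finer estimate is used in \cite{PP18}, and it would be interesting to obtain it from an extremal choice as well.

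\subsection{The constant}
The factor $2$ in Theorem \ref{thm:mn} enters only through Lemma \ref{lem:count}. The set $A$ induces a subgraph of $J(n,r)$ of maximum degree $O(n^{5/6})$, with $r$ close to $n/2$. Any better bound on the size of such sets would lower the constant in the theorem accordingly.

\begin{thebibliography}{99}

\bibitem{ALWZ}
R.~Alweiss, S.~Lovett, K.~Wu, and J.~Zhang.
Improved bounds for the sunflower lemma.
\emph{Ann. of Math. (2)}, 194:795--815, 2021.

\bibitem{BPPentropy}
N.~Bansal, R.~A. Pendavingh, and J.~G. van der Pol.
An entropy argument for counting matroids.
\emph{J. Combin. Theory Ser. B}, 109:258--262, 2014.

\bibitem{BPP}
N.~Bansal, R.~A. Pendavingh, and J.~G. van der Pol.
On the number of matroids.
\emph{Combinatorica}, 35:253--277, 2015. arXiv:1206.6270.

\bibitem{BDTT}
A.~Bernshteyn, M.~Delcourt, H.~Towsner, and A.~Tserunyan.
A short nonalgorithmic proof of the containers theorem for hypergraphs.
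\emph{Proc. Amer. Math. Soc.}, 147:1739--1749, 2019.

\bibitem{CS}
M.~Campos and W.~Samotij.
Towards an optimal hypergraph container lemma.
\emph{Combinatorica}, 46, 2026.

\bibitem{GS}
R.~L. Graham and N.~J.~A. Sloane.
Lower bounds for constant weight codes.
\emph{IEEE Trans. Inform. Theory}, 26:37--43, 1980.

\bibitem{Hoeffding}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem{KW}
D.~J. Kleitman and K.~J. Winston.
On the number of graphs without $4$-cycles.
\emph{Discrete Math.}, 41:167--172, 1982.

\bibitem{Knuth}
D.~E. Knuth.
The asymptotic number of geometries.
\emph{J. Combin. Theory Ser. A}, 16:398--400, 1974.

\bibitem{Oxley}
J.~Oxley.
\emph{Matroid theory}.
Oxford University Press, second edition, 2011.

\bibitem{PP15}
R.~Pendavingh and J.~van der Pol.
On the number of matroids compared to the number of sparse paving matroids.
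\emph{Electron. J. Combin.}, 22(2):P2.51, 2015.

\bibitem{PP18}
R.~Pendavingh and J.~van der Pol.
On the number of bases of almost all matroids.
\emph{Combinatorica}, 38:955--985, 2018.

\bibitem{Piff}
M.~J. Piff.
An upper bound for the number of matroids.
\emph{J. Combin. Theory Ser. B}, 14:241--245, 1973.

\bibitem{PW}
M.~J. Piff and D.~J.~A. Welsh.
The number of combinatorial geometries.
\emph{Bull. London Math. Soc.}, 3:55--56, 1971.

\bibitem{Samotij}
W.~Samotij.
Counting independent sets in graphs.
\emph{European J. Combin.}, 48:5--18, 2015.

\bibitem{Whitney}
H.~Whitney.
On the abstract properties of linear dependence.
\emph{Amer. J. Math.}, 57:509--533, 1935.

\end{thebibliography}
\end{document}
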